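\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\oc}[1]{\overset{\circ}{#1}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\lam}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\unu}{{\underline{\nu}}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\hu}{\langle u\rangle}
\newcommand{\gr}{{\rm gr}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\Hz}{H_{\rm zar}}

\begin{document}
\title{A short proof of the existence of the PD-Hirsch weight-filtered
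log crystalline complex of an SNCL scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.---}
For a simple normal crossing log scheme $X$ over a $p$-adic PD-formal
family $S$ of log points, Nakkajima has constructed a weight-filtered
complex $(\Hz(X/S),P)$ which computes log crystalline cohomology and
carries a filtered cup product. We give a short proof of his theorem.
On each intersection of components of $X$, the PD-Hirsch extension is the
direct sum of the relative log de Rham complex and of contractible
complexes. A count of monomials then gives the theorem for $X$.

As a complement, we prove that the filtration induced on cohomology equals
the one induced by the $p$-adic Steenbrink complex. This holds integrally,
and the proof does not use purity. Hence the Steenbrink weight filtration
is compatible with the cup product.

$${\bf Contents}$$
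\noindent \S\ref{sec:int}. Introduction\\
\S\ref{sec:sncl}. SNCL schemes and their log PD-envelopes\\
\S\ref{sec:loc}. Preweight filtrations and PD-Hirsch extensions\\
\S\ref{sec:glob}. PD-Hirsch weight-filtered complexes, functoriality and cup products\\
\S\ref{sec:comp}. Integral coincidence of the weight filtrations

\section{Introduction}\label{sec:int}

In this article we give a new proof of the main theorem of \cite{nh}, the
existence of the PD-Hirsch weight-filtered complex, and we answer a
question left open there.

We begin with the classical situation. For a semistable degeneration over
a disk with coordinate $t$, Steenbrink \cite{st} computed the limit
cohomology by adjoining $\log t$ to the log de Rham complex. He defined the
weight filtration by a second complex, which has no evident product.
Multiplicative weight-filtered complexes involving $\log t$ go back to
Navarro Aznar \cite{nav} and Hain \cite{ha}. Versions of them are due to
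Kim and Hain \cite{kh} for de Rham--Witt complexes and to Fujisawa
\cite{f1}, \cite{f2} for log analytic spaces. Nakkajima \cite{nh} treats
integral log crystalline cohomology over a general base, as follows.

Let $(S,{\cal I},\gamma)$ be a $p$-adic formal PD-family of log points.
Thus $M_S$ is locally $t^{\mathbb N}\times\cO_S^*$ with $t\mapsto 0\in\cO_S$.
Let $S_0$ be the exact closed log subscheme defined by ${\cal I}$; we
assume that $p$ is locally nilpotent on it. Let $f\colon X\to S_0$ be an
SNCL scheme (\ref{defi:sncl}) with smooth components
$\oc{X}_\lam$ $(\lam\in\Lambda)$, and fix a total order on $\Lambda$.
For a nonempty finite $\unu\subset\Lambda$, let $a_\unu$ be the inclusion of
$\oc{X}_\unu:=\bigcap_{\lam\in\unu}\oc{X}_\lam$ in $\oc{X}$. Let $E$ be a flat
quasi-coherent crystal on $\oc{X}/\oc{S}$ and let $\epsilon^*E$ be its
pull-back to $X/S$. The main case is $E=\cO$, and then we omit $E$.

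Suppose first that $X$ is immersed in a log smooth $\cP$ over $S$. Let $\fD$
be the log PD-envelope and let $\cE$ be the value of $E$ at $\oc{\fD}$. Put
$$\tom:=\cE\otimes_{\cO_\cP}\Omega^\bullet_{\cP/\oc{S}},\qquad
\theta:=d\log t,\qquad
\omega:=\tom/\theta\wedge\tom=\cE\otimes_{\cO_\cP}\Omega^\bullet_{\cP/S},$$
and write $\nabla$ for the differentials. We have
$M_\fD/\cO_\fD^*=M_X/\cO_X^*=\bigoplus_\lam{\mathbb N}_{\oc{X}_\lam}\bar e_\lam$.
Let $e_\lam\in M_\fD$ be a local lift of $\bar e_\lam$ and let
$x_\lam\in\cO_\fD$ be its image. For a finite $\ula\subset\Lambda$, a subscript
$\ula$ means reduction modulo the $x_\lam$ with $\lam\in\ula$; in particular
$\tom_\emptyset=\tom$. The {\it preweight filtration} $P_k\tom_\ula$ is
spanned by the forms $\alpha\wedge dg_1\wedge\cdots\wedge dg_s$ with
$\deg\alpha\le k$ and $g_i\in\cO_\fD$. The {\it PD-Hirsch extension} is
\begin{gather*}
\tom_\ula\hu:=\bigoplus_{j\ge0}u^{[j]}\tom_\ula,\qquad
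d(u^{[j]}\eta):=u^{[j]}\nabla\eta+u^{[j-1]}\theta\wedge\eta
\quad(u^{[-1]}:=0),\\
P_k(\tom_\ula\hu):=\bigoplus_{j\ge0}u^{[j]}P_{k-2j}\tom_\ula .
\end{gather*}
For filtered complexes $F_\ula$ depending covariantly on $\ula$, put
\begin{equation*}
\check C(F):=\bigoplus_{m\ge0}\bigoplus_{\#\ula=m+1}F_\ula[-m],\qquad
P_k\check C(F):=\bigoplus_{m\ge0}\bigoplus_{\#\ula=m+1}P_{k+m}F_\ula[-m].
\tag{1.0.1}
\end{equation*}
The differential is $\delta+(-1)^md$, where $\delta$ is the \v{C}ech
differential. Put $H:=\check C(\tom\hu)$. There are two natural morphisms
\begin{equation*}
\omega\longleftarrow\tom\hu\lo H.\tag{1.0.2}\label{eq:two}
\end{equation*}
The first kills $\theta$ and the $u^{[j]}$ with $j\geq1$. The second is the
restriction to the components.

In general we choose an {\it embedding system}: the \v{C}ech diagram
$\pi\colon X_\bullet\to X$ of an open covering, together with a simplicial
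immersion $X_\bullet\to\cP_\bullet$ in which each $\cP_n$ is log smooth over
$S$. We form the complexes above on $X_\bullet$ and put
$$(\Hz(X/S,E),P):=R\pi_*(H,P)\in{\rm D}^+{\rm F}(f^{-1}\cO_S).$$
The next three statements are \cite[(1.2), (1.3), (1.4)]{nh}, with the
coefficients allowed in the body of that work.

\begin{theo}\label{theo:hirsch}
The first morphism of \eqref{eq:two} induces an isomorphism
\begin{equation*}
R\pi_*(\tom\hu)\overset{\sim}{\lo}Ru_{X/S*}(\epsilon^*E).\tag{1.1.1}\label{eq:iso1}
\end{equation*}
\end{theo}

\begin{theo}[{\bf Existence theorem}]\label{theo:main}
$(1)$ The second morphism of \eqref{eq:two} induces an isomorphism
\begin{equation*}
R\pi_*(\tom\hu)\overset{\sim}{\lo}\Hz(X/S,E).\tag{1.2.1}\label{eq:iso2}
\end{equation*}

$(2)$ Put $\varpi_\umu:=\bigwedge^{\#\umu}\bZ^\umu$. Then
$\gr^P_k\Hz(X/S,E)$ is canonically isomorphic to
\begin{equation*}
\bigoplus_{m,j\ge0}\ \bigoplus_{\substack{\#\ula=m+1\\ \#\umu=k+m-2j}}
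a_{\ula\cup\umu*}Ru_{\oc{X}_{\ula\cup\umu}/\oc{S}*}(E\otimes_\bZ\varpi_\umu)
(-k-m+j)[-k-2m+2j].\tag{1.2.2}\label{eq:gr}
\end{equation*}
The Tate twist records the action of Frobenius$;$ see {\rm(\ref{coro:ind}) (2)}.

$(3)$ The filtered complex $(\Hz(X/S,E),P)$ and the isomorphisms above do
not depend on the embedding system.

$(4)$ For two crystals $E$ and $E'$ as above, there is a morphism
\begin{equation*}
\cup\colon(\Hz(X/S,E),P)\otimes^L_{f^{-1}\cO_S}(\Hz(X/S,E'),P)
\lo(\Hz(X/S,E\otimes E'),P)\tag{1.2.3}\label{eq:cup}
\end{equation*}
in the filtered derived category. Under \eqref{eq:iso1} and \eqref{eq:iso2},
its underlying morphism is the cup product of log crystalline complexes.
\end{theo}

\begin{coro}\label{coro:ss}
Suppose that $f$ is quasi-compact and quasi-separated, for example proper.
Then there is a convergent spectral sequence
\begin{align*}
E_1^{-k,q+k}&=\bigoplus_{m,j\ge0}\
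\bigoplus_{\substack{\#\ula=m+1\\ \#\umu=k+m-2j}}
R^{q+2j-k-2m}f_{\oc{X}_{\ula\cup\umu}/\oc{S}*}(E\otimes_\bZ\varpi_\umu)(-k-m+j)
\tag{1.3.1}\label{eq:ss}\\
&\Longrightarrow R^qf_{X/S*}(\epsilon^*E).
\end{align*}
\end{coro}

Let $P'_{k+q}\subset R^qf_{X/S*}(\epsilon^*E)$ be the image of the cohomology
of $P_k\Hz(X/S,E)$. The $p$-adic Steenbrink complex (\cite{mo}, \cite{nb};
see \S\ref{sec:comp}) defines another filtration $P$ in the same way.
Nakkajima asks whether $P$ is compatible with the cup product
\cite[(1.1.6)]{nh}. He proves $P\subset P'$. Using the purity of Frobenius
weights, he also proves equality after inverting $p$ when $\oc{S}$ is
topologically of finite type over a complete discrete valuation ring of
mixed characteristic with perfect residue field \cite[(1.5), (1.6)]{nh}.
We remove these restrictions.

\begin{theo}[{\bf Integral comparison of the weight filtrations}]\label{theo:comp}
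Suppose that $f$ is quasi-compact and quasi-separated. Then \eqref{eq:ss}
and the weight spectral sequence of the $p$-adic Steenbrink complex are
isomorphic from $E_2$ on, and $P=P'$. In particular
$$P_kR^qf_{X/S*}(\cO_{X/S})\cup P_{k'}R^{q'}f_{X/S*}(\cO_{X/S})
\subset P_{k+k'}R^{q+q'}f_{X/S*}(\cO_{X/S}).$$
\end{theo}

Let us compare the proofs. In \cite{nh}, Theorem (\ref{theo:hirsch}) is
proved on $X$ itself. The proof uses a general theory of PD-Hirsch
extensions and mapping cones, an exactness statement for cohomology sheaves,
and a lemma on infinite double complexes \cite[(3.11)--(3.13), (4.8), (4.9)]{nh}.
It is then repeated on the intersections of components
\cite[(4.19)]{nh}. The local geometry is imported from \cite{nb}. The
analytic sequel \cite{ni} follows the same method, and \cite{ey} treats a
rational analogue in rigid cohomology.

We work on the intersections first. There the coefficient of
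$d\log e_\lam$ in $\nabla$ is divisible by $x_\lam=0$. So the complex splits
and the PD-Hirsch extension contracts explicitly (\ref{lemm:key}).
Theorem (\ref{theo:hirsch}) then follows from the Mayer--Vietoris sequence,
which is needed for (\ref{theo:main}) in any case. That sequence and the
graded pieces are read off from a single monomial basis (\ref{prop:mono}).
We use no result of \cite{nh} or \cite{nb}. The proofs of
(\ref{theo:hirsch})--(\ref{coro:ss}) are complete at the end of
\S\ref{sec:glob}. The dga version, the comparison with de Rham--Witt
complexes and the Lefschetz theorems of \cite{nh} are not discussed here.

Several ingredients are borrowed. The residue isomorphism is modelled on
\cite[(3.1.5)]{de}. Residues with values in log forms, and the \v{C}ech
product, appear in \cite[\S\S2--3]{f2}. The local coordinates of
(\ref{lemm:loc}) are those of \cite[(1.1.40)]{nb}, and the globalization in
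\S\ref{sec:glob} is the standard one, as in \cite{nh}. Our splitting
implies that monodromy vanishes on each intersection of components; we
claim no novelty for this, and refer to Gro{\ss}e-Kl\"onne \cite{gk} for the
study of monodromy through these intersections. The diagram in
\S\ref{sec:comp} comes from \cite[p.~1270]{kh} and \cite[\S18]{nh}, and the
exact sequence (5.1.1) is a variant of one in the proof of
\cite[Proposition 3.2]{gk}. What we add there is the calculation on the
$E_1$-terms, which replaces purity.

\bigskip\noindent
{\bf Notations and conventions.}
(1) Log structures are fine and live on the Zariski site. We write $\oc{Y}$
for the scheme underlying $Y$. For log schemes, $\Omega$ denotes logarithmic
forms. On a PD-thickening, $\Omega_{[\,]}$ denotes forms modulo the relations
$d(g^{[n]})=g^{[n-1]}dg$. We write $u_{Y/T}$ for the projection from the (log)
crystalline topos to the Zariski topos, and $f_{Y/T}$ for its composite with
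the structural morphism.

(2) The case where $p$ is locally nilpotent on $S$ is included. Otherwise
$\cO_\fD$, $\cE$, $\omega_\ula$, $\tom_\ula$ and $P_k\tom_\ula$ denote the
inverse limits of the corresponding sheaves over $S\bmod p^n$ $(n\gg0)$, and
$Ru_*$ denotes the derived inverse limit. The variable $u$ is adjoined after
taking the limit, as in \cite[\S1]{nh}.

\section{SNCL schemes and their log PD-envelopes}\label{sec:sncl}

In this section we list the standard facts that we quote, and we describe
$\fD$ in coordinates. Throughout the section $p$ is locally nilpotent on $S$.

Fix a local generator $t$ of $M_S$. For a nonempty finite set $L$, let
${\mathbb A}_S(L,r)$ be the spectrum of
$\cO_S[x_\lam\,(\lam\in L),z_1,\ldots,z_r]/(\prod_{\lam\in L} x_\lam)$,
with the log structure given by ${\mathbb N}^L\ni e_\lam\mapsto x_\lam$.
It is a log smooth $S$-scheme via $t\mapsto\prod e_\lam$. Its sheaf of log
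$1$-forms over $\oc{S}$ is free on the $d\log e_\lam$ and the $dz_i$.

\begin{defi}[{\bf \cite[\S2]{nh}}]\label{defi:sncl}
A log scheme $X/S_0$ with closed subschemes $\oc{X}_\lam$ $(\lam\in\Lambda)$
is an {\it SNCL} (simple normal crossing log) {\it scheme} if the following
holds locally on $X$. There is a strict \'etale $S_0$-morphism
$X\to{\mathbb A}_{S_0}(L,r)$ with $L\subset\Lambda$, such that
$\oc{X}_\lam=\{x_\lam=0\}$ for $\lam\in L$ and $\oc{X}_\lam=\emptyset$ for
$\lam\notin L$.
\end{defi}

Locally $X$ is immersed in some ${\mathbb A}_S(L,r')$. Taking products of such
local immersions gives an embedding system.

We quote the following facts.

\smallskip
(a) Locally, an immersion $X\to\cP$ factors as an exact closed immersion
$X\to\cQ$ followed by a log \'etale morphism. Its log PD-envelope is the
ordinary PD-envelope of $X$ in $\cQ$, with the induced log structure
\cite[(4.10), (5.4)--(5.6)]{ka}. Ordinary PD-envelopes commute with flat
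base change \cite[3.21]{bo}.

(b) A strict morphism $Y\to Z$ of log smooth $S$-schemes is smooth in the
usual sense if $\cO_Y\otimes\Omega^1_{Z/S}\to\Omega^1_{Y/S}$ is locally split
injective \cite[(3.8), (3.12)]{ka}.

(c) The value of a crystal at a PD-thickening carries a functorial
integrable connection with values in $\Omega^1_{[\,]}$
\cite[Tag 07J6]{sp}.

(d) (Poincar\'e lemma and descent: \cite[\S\S6--7]{bo}, \cite[(6.4)]{ka},
\cite[(2.20)]{hk}, \cite[(2.2.7)]{ns}.) Let $T$ be $S$ or $\oc{S}$. Let $Y$ be a
fine log scheme over $T\bmod{\cal I}$, and let $\pi\colon Y_\bullet\to Y$ be the
\v{C}ech diagram of an open covering. Let ${\mathfrak E}_\bullet$ be a
simplicial exact PD-thickening of $Y_\bullet$ over $T$, such that each
${\mathfrak E}_n$ is locally the log PD-envelope of $Y_n$ in a log smooth
$T$-scheme. Then, for a quasi-coherent crystal $F$ on $Y/T$,
$$Ru_{Y/T*}F\simeq R\pi_*(F_{{\mathfrak E}_\bullet}\otimes
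\Omega^\bullet_{{\mathfrak E}_\bullet/T,[\,]}).$$
This isomorphism is functorial in all the data and takes the cup product to
the wedge product. A global ambient scheme is not needed, because the
linearized de Rham complex depends only on ${\mathfrak E}_n$ and the
assertion that it resolves $F$ is local.

\begin{lemm}\label{lemm:loc}
Let $X\to\cP$ be an immersion into a log smooth $S$-scheme. Locally on $X$,
the log scheme $\cQ$ of {\rm(a)} has a strict \'etale $S$-morphism to some
${\mathbb A}_S(L,r)$, with $L$ as in {\rm(\ref{defi:sncl})} and $e_\lam$
lifting $\bar e_\lam$, such that the following hold$:$

$(1)$ $\cO_\fD$ is flat over $\cO_S[x_\lam\,(\lam\in L)]/(\prod x_\lam)$.

$(2)$ For $\emptyset\ne\unu\subset L$, the scheme $\oc{\fD}_\unu$ is the
PD-envelope of $\oc{X}_\unu$ in the smooth $\oc{S}$-scheme $\oc{\cQ}_\unu$.
\end{lemm}

\begin{proof}
Lift the coordinates $e_\lam$ and $z_i$ of (\ref{defi:sncl}) from $X$ to $\cQ$.
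Since $X\to\cQ$ is exact, $\prod e_\lam$ differs from $t$ by a unit which is $1$
on $X$. We absorb this unit into one $e_\lam$. After shrinking $\cQ$, we get a
strict $S$-morphism $\cQ\to{\mathbb A}_S(L,r_0)$. It is smooth by (b), because
the standard basis of $\Omega^1_{{\mathbb A}_S(L,r_0)/S}$ restricts to a basis
of $\Omega^1_{X/S_0}$.

Now $X$ is \'etale over ${\mathbb A}_{S_0}(L,r_0)$. By the Jacobian criterion
\cite[(17.12.2)]{ega}, there are relative \'etale coordinates
$y=(y_1,\ldots,y_c)$ on $\cQ$ such that $X$ is defined by $({\cal I},y)$.
We add them to the $z_i$. For a flat $\cO_S$-algebra $C$, the PD-envelope of
$({\cal I},y)\subset C[y]$ is $C\langle y\rangle$. By flat base change,
$$\cO_\fD=\cO_\cQ\otimes_{\bZ[y]}\bZ\langle y\rangle.$$
This is flat over $\cO_{{\mathbb A}_S(L,r_0)}\langle y\rangle$, which gives (1).
The same formula for $\oc{X}_\unu\subset\oc{\cQ}_\unu$ gives (2).
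\end{proof}

\section{Preweight filtrations and PD-Hirsch extensions}\label{sec:loc}

In this section we fix one immersion $X\to\cP$ and prove that both morphisms
of \eqref{eq:two} are quasi-isomorphisms.

Suppose first that $p$ is locally nilpotent. In the coordinates of
(\ref{lemm:loc}), $\tom$ is the tensor product of $\cE$ with the exterior
algebra on the closed forms $d\log e_\lam$ and $dz_i$. By (c), the connection
on $\cE$ has no log poles. Thus
\begin{equation*}
\theta=\sum_{\lam\in L}d\log e_\lam,\qquad
\nabla(\cE)\subset\sum_{\lam\in L}x_\lam\cE\,d\log e_\lam+\sum_i\cE\,dz_i.
\tag{3.0.1}\label{eq:nabla}
\end{equation*}
Since $dx_\lam=x_\lam d\log e_\lam$, each $\tom_\ula$ is a quotient complex of
$\tom$. By \eqref{eq:nabla}, $P_k\tom_\ula$ is a subcomplex. The exactification
$\cP^{\rm ex}$ used in \cite{nh} is locally the completion of $\cQ$ along $X$.
Hence $(\tom_\ula,P)$ is the filtered complex denoted there by
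$(\cE\otimes\Omega^\bullet_{\cP^{\rm ex}_\ula/\oc{S}},P)$.
For $\unu\ne\emptyset$ we also have the non-logarithmic complex
$$\Omega_\unu:=\cE_\unu\otimes\Omega^\bullet_{\oc{\fD}_\unu/\oc{S},[\,]}.$$
By (\ref{lemm:loc}) (2), it is locally
$\cE\otimes_{\cO_\cQ}\Omega^\bullet_{\oc{\cQ}_\unu/\oc{S}}$.

For a formal $S$, the terms of $\omega_\ula$, $\tom_\ula$, $P_k\tom_\ula$ and
$\Omega_\unu$ modulo $p^n$ are quasi-coherent, with surjective transition
morphisms. On such systems $\varprojlim=R\varprojlim$. Therefore (d), and
finite exact sequences of such systems, pass to the limit.

\begin{prop}\label{prop:mono}
$(1)$ For $F=\tom^q$ or $F=\omega^q$, the following sequence is exact$:$
$$0\lo F\lo\bigoplus_{\#\ula=1}F_\ula\overset{\delta}{\lo}
\bigoplus_{\#\ula=2}F_\ula\overset{\delta}{\lo}\cdots.$$

$(2)$ If $\ula\ne\emptyset$ or $k>0$, there is a canonical isomorphism of
complexes
\begin{equation*}
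\bigoplus_{\#\umu=k}\varpi_\umu\otimes_\bZ\Omega_{\ula\cup\umu}[-k]
\overset{\sim}{\lo}\gr^P_k\tom_\ula.\tag{3.1.1}\label{eq:res}
\end{equation*}
For a non-logarithmic $\cE$-valued form $\eta$ on $\oc{\fD}$, it sends
$(\mu_1\wedge\cdots\wedge\mu_k)\otimes\eta|_{\ula\cup\umu}$ to the class of
$d\log e_{\mu_1}\wedge\cdots\wedge d\log e_{\mu_k}\wedge\eta$.
\end{prop}

\begin{proof}
We may suppose that $p$ is nilpotent and work on stalks, in the coordinates of
(\ref{lemm:loc}). Only subsets of $L$ contribute. Let $R$ be the local ring of
$S$, and put $C:=R[x_\lam\,(\lam\in L)]/(\prod x_\lam)$. By (\ref{lemm:loc}) (1),
$\cE$ is flat over $C$. For $\alpha\in{\mathbb N}^L$ put
$Z(\alpha):=\{\lam\mid\alpha_\lam=0\}$. Then $C_\ula$ has an $R$-basis consisting
of the monomials $x^\alpha$ with $Z(\alpha)\neq\emptyset$ and
$Z(\alpha)\supset\ula$.

(1): For $F=C$, the part of the sequence belonging to $x^\alpha$ is the
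augmented cochain complex of the simplex with vertex set
$Z(\alpha)\ne\emptyset$. It is therefore exact. Now tensor with the flat
$C$-module $\tom^q$ or $\omega^q$.

(2): Put $W_\ula:=C_\ula\otimes\bigwedge(d\log e_\lam)_{\lam\in L}$, filtered in
the same way as $\tom_\ula$, and put $N:=\cE\otimes\bigwedge(dz_i)_i$. The
$C$-module $N$ is flat. Hence, as graded modules,
$$\tom_\ula=W_\ula\otimes_CN,\qquad P_k\tom_\ula=P_kW_\ula\otimes_CN,\qquad
\Omega_\unu=\Omega^\bullet_{C_\unu/R}\otimes_CN.$$
So it suffices to treat $W_\ula$.

This module has the $R$-basis $x^\alpha d\log e_\tau$, with $x^\alpha$ as above
and $\tau\subset L$. Call $\umu:=\tau\cap Z(\alpha)$ the set of poles of this
basis element. Then
\begin{equation*}
x^\alpha d\log e_\tau=\pm\,d\log e_\umu\wedge
\Bigl(\frac{x^\alpha}{\prod_{\lam\in\tau\setminus\umu}x_\lam}\,
dx_{\tau\setminus\umu}\Bigr).\tag{3.1.2}\label{eq:mono}
\end{equation*}
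Conversely, any $d\log e_\umu\wedge x^\beta dx_\sigma$ is zero or, up to sign, a
basis element whose poles lie in $\umu$. Hence $P_kW_\ula$ is spanned by the
basis elements with at most $k$ poles.

Fix $\umu$ with $\#\umu=k$. If $x^\beta dx_\sigma$ involves $x_\lam$ or $dx_\lam$
for some $\lam\in\ula\cup\umu$, then
$d\log e_\umu\wedge x^\beta dx_\sigma$ is zero in $W_\ula$ or has fewer than $k$
poles. So the map \eqref{eq:res} is well defined. Since
$\ula\cup\umu\ne\emptyset$, the ring $C_{\ula\cup\umu}$ is a polynomial ring over
$R$. As $x^\alpha d\log e_\tau$ runs through the basis elements with set of
poles $\umu$, the bracket in \eqref{eq:mono} runs exactly once through the
monomial basis of $\Omega^\bullet_{C_{\ula\cup\umu}/R}$. So \eqref{eq:res} is
bijective.

It is a morphism of complexes because $d\log e_\umu$ is closed. It does not
depend on the lifts $e_\mu$, because $d\log$ of a unit lies in $P_0$.
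\end{proof}

The next lemma is the main point of the proof.

\begin{lemm}\label{lemm:key}
If $\ula\ne\emptyset$, then $\tom_\ula\hu\to\omega_\ula$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
Choose $\lam\in\ula$. Let $K\subset\tom_\ula$ consist of the forms which do not
involve $d\log e_\lam$. This does not depend on the coordinates: $K$ is the
kernel of contraction with the linear form that kills every $dg$ and sends
$d\log e$ to the multiplicity of $\bar e_\lam$ in $e\in M_\fD$.

Since $x_\lam=0$ on $\oc{\fD}_\ula$, \eqref{eq:nabla} shows that $K$ is a
subcomplex. Replacing $d\log e_\lam$ by $\theta$ gives another basis of the
$1$-forms. Hence $\theta\wedge$ is injective on $K$ and
$$\tom_\ula=K\oplus(\theta\wedge K),\qquad K\overset{\sim}{\lo}\omega_\ula.$$
For a formal $S$, we take the inverse limit of these decompositions.
Consequently
$$\tom_\ula\hu=K\oplus\bigoplus_{j\ge1}
\bigl(u^{[j]}K\oplus u^{[j-1]}\theta\wedge K\bigr)$$
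is a direct sum of subcomplexes. The $j$-th bracket is contracted by the
homotopy $u^{[j-1]}\theta\wedge\eta\mapsto u^{[j]}\eta$, $u^{[j]}\eta\mapsto0$
$(\eta\in K)$.
\end{proof}

\begin{coro}\label{coro:square}
All four morphisms in the following commutative square are
quasi-isomorphisms$:$
\begin{equation*}
\begin{CD}
\tom\hu@>>>\omega\\
@VVV@VVV\\
H=\check C(\tom\hu)@>>>\check C(\omega).
\end{CD}\tag{3.3.1}\label{eq:square}
\end{equation*}
\end{coro}

\begin{proof}
Locally the \v{C}ech degree is bounded. The vertical morphisms are
quasi-isomorphisms by (\ref{prop:mono}) (1), since each term of $\tom\hu$ is a
direct sum of copies of a term of $\tom$. The lower morphism is one by
(\ref{lemm:key}). Hence so is the upper morphism.
\end{proof}

\begin{rema}
(1) The proof of (\ref{lemm:key}) does not work on $X$ itself. On $xy=0$ over a
field, suppose that $\{\theta,\eta\}$ is a basis of the $1$-forms with
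$dx,dy\in\cO\eta$. The vector $ax\partial_x+by\partial_y$ dual to $\theta$ then
satisfies $a+b=1$ and $ax=by=0$, which is impossible at the origin. The formula
\cite[(4.8.7)]{nh} appears to require such a basis.

(2) The statement \cite[(4.8)]{nh} concerns the upper morphism of
\eqref{eq:square} for arbitrary log smooth schemes. Some hypothesis such as
SNCL is needed. Let $\kappa$ be a field of odd characteristic, and take
${\rm Spec}\,\kappa[x]/(x^2)$ with $t=x^2$. Then
$d(x\,g(u))=x(g'+g/2)\theta$, so ${\cal H}^0(\tom\hu)=\kappa$, whereas
${\cal H}^0(\omega)=\kappa[x]/(x^2)$.
\end{rema}

\section{PD-Hirsch weight-filtered complexes, functoriality and cup
products}\label{sec:glob}

In this section we pass to an embedding system and prove
(\ref{theo:hirsch}), (\ref{theo:main}) and (\ref{coro:ss}). The simplicial
structure morphisms preserve $\theta$, the $\bar e_\lam$ and $P$. So
\eqref{eq:res} and \eqref{eq:square} make sense on $X_\bullet$.

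\begin{proof}[Proof of {\rm(\ref{theo:hirsch})} and of {\rm(\ref{theo:main}) (1), (2)}]
Apply $R\pi_*$ to \eqref{eq:square}. Since
$R\pi_*\omega=Ru_{X/S*}(\epsilon^*E)$ by (d), we obtain \eqref{eq:iso1} and
\eqref{eq:iso2}.

In $H$, both $\delta$ and $u^{[j]}\eta\mapsto u^{[j-1]}\theta\wedge\eta$ send $P_k$
into $P_{k-1}$. So only $\pm\nabla$ survives on $\gr^P_kH$, and \eqref{eq:res}
gives
\begin{align*}
\gr_k^PH&=\bigoplus_{m,j\ge0}\ \bigoplus_{\#\ula=m+1}
u^{[j]}\gr^P_{k+m-2j}\tom_\ula[-m]\tag{4.0.1}\label{eq:grloc}\\
&\simeq\bigoplus_{m,j\ge0}\ \bigoplus_{\substack{\#\ula=m+1\\ \#\umu=k+m-2j}}
u^{[j]}\varpi_\umu\otimes_\bZ\Omega_{\ula\cup\umu}[-k-2m+2j].
\end{align*}
Locally on $X$ this sum is finite, so it commutes with $R\pi_*$. By
(\ref{lemm:loc}) (2) and (d), we have
$R\pi_*\Omega_\unu=a_{\unu*}Ru_{\oc{X}_\unu/\oc{S}*}(E)$. This gives \eqref{eq:gr}.
The twist is determined in (\ref{coro:ind}) (2) below.
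\end{proof}

Let $v\colon S\to S'$ be a morphism of PD-families of log points. Let $X'/S'_0$
be an SNCL scheme whose components are also indexed by $\Lambda$. Let
$g\colon X\to X'$ be a morphism over $v$ such that
$g^*\bar e'_\lam=n\bar e_\lam$ for all $\lam$, with a fixed $n\geq1$. Let
$\oc{g}{}^*E'\to E$ be a morphism of crystals, with $E'$ flat and quasi-coherent.

Given embedding systems of $X$ and $X'$, the product
\begin{equation*}
X_\bullet\times_{X'}X'_\bullet\lo\cP_\bullet\times_{S'}\cP'_\bullet
\tag{4.0.2}\label{eq:prod}
\end{equation*}
is an embedding system of $X$ which maps to both. So we may suppose that $g$
extends to a morphism of embedding systems.

\begin{prop}[{\bf Functoriality}]\label{prop:fun}
The pull-back of forms, together with $u^{[j]}\mapsto n^ju^{[j]}$, defines a
morphism
$$g^*\colon(\Hz(X'/S',E'),P)\lo Rg_*(\Hz(X/S,E),P).$$
Under \eqref{eq:iso1} and \eqref{eq:iso2}, it is the usual pull-back of log
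crystalline complexes. On the summand of \eqref{eq:gr} with indices
$(\ula,\umu,j)$, it is $n^{k+m-j}\oc{g}{}^*$.
\end{prop}

\begin{proof}
The section $g^*e'_\lam$ is a unit times $e_\lam^n$. Hence
$g^*x'_\lam\in(x_\lam)$, and $g^*d\log e'_\lam\equiv n\,d\log e_\lam$ modulo $P_0$.
Along $f(X)$ we have $v^*t'\in t^n\cO_S^*$, so $g^*\theta'=n\theta$. Therefore
$g^*$ is a morphism of the squares \eqref{eq:square} and preserves $P$. On
\eqref{eq:grloc}, it is the pull-back on $\Omega_{\ula\cup\umu}$ multiplied by
$n^{j+\#\umu}=n^{k+m-j}$. We conclude by the functoriality in (d).
\end{proof}

\begin{coro}\label{coro:ind}
$(1)$ The assertion {\rm(\ref{theo:main}) (3)} holds.

$(2)$ Suppose that $p\cO_{S_0}=0$. Let $S'$ be $\oc{S}$ with the sub-log
structure generated by $t^p$ and the units. Let $X'$ be the base change of $X$
by the absolute Frobenius of $\oc{S}_0$, and let $g\colon X\to X'$ be the
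morphism over $S\to S'$ induced by the absolute Frobenius of $X$. Then $g^*$
acts on each summand of \eqref{eq:gr} as $p^{k+m-j}\oc{g}{}^*$. This is the
meaning of the twist $(-k-m+j)$.
\end{coro}

\begin{proof}
(1): Let $\phi$ be a morphism between two embedding systems of $X$. By
(\ref{prop:fun}) with $g={\rm id}$, the morphism $\phi^*$ is compatible with
\eqref{eq:iso1}, \eqref{eq:iso2} and \eqref{eq:gr}. It is therefore an
isomorphism on the underlying complexes and on each $\gr^P_k$. Locally on $X$ we
have $P_kH=0$ for $k\ll0$. By induction, $\phi^*$ is an isomorphism on each $P_k$.

Any two embedding systems are thus compared by
$({\rm pr}_1^*)^{-1}{\rm pr}_2^*$, using \eqref{eq:prod}. The graph of $\phi$
shows that this comparison equals $\phi^*$ whenever a morphism $\phi$ exists. A
triple product then shows that the comparisons are transitive.

(2): This is (\ref{prop:fun}) with $n=p$.
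\end{proof}

\begin{proof}[Proof of {\rm(\ref{theo:main}) (4)}]
The wedge product and the rule $u^{[i]}u^{[j]}=\binom{i+j}{i}u^{[i+j]}$ define
pairings of complexes
$$\tom_\ula(E)\hu\otimes\tom_\ula(E')\hu\lo\tom_\ula(E\otimes E')\hu.$$
They send $P_k\otimes P_{k'}$ into $P_{k+k'}$. Let $a\in H(E)$ have \v{C}ech degree
$m$ and form degree $q$, and let $b\in H(E')$ have \v{C}ech degree $m'$. The usual
Alexander--Whitney formula
$$(a\cup b)_{\lam_0<\cdots<\lam_{m+m'}}:=
(-1)^{qm'}a_{\lam_0\cdots\lam_m}\cdot b_{\lam_m\cdots\lam_{m+m'}}$$
defines a morphism of complexes $H(E)\otimes H(E')\to H(E\otimes E')$. It is
filtered, because $(k+m)+(k'+m')=(k+k')+(m+m')$. Apply $R\pi_*$ and compose with
the canonical filtered morphism
$R\pi_*F\otimes^LR\pi_*F'\to R\pi_*(F\otimes F')$. This gives \eqref{eq:cup}, and
it commutes with morphisms of embedding systems.

Both morphisms of \eqref{eq:two} respect products on the level of sections. So
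\eqref{eq:cup} corresponds to the wedge product on $R\pi_*\omega$, which is the
cup product by (d).
\end{proof}

No quasi-compactness was used here. By (\ref{coro:ind}) (1), $(\Hz,P)$ is
locally represented by the bounded complex $(H,P)$ of a single immersion. So it
is bounded when $\oc{X}$ is quasi-compact, which is the case in which
\eqref{eq:cup} is stated in \cite{nh}.

\begin{proof}[Proof of {\rm(\ref{coro:ss})}]
The $E_1$-terms are given by \eqref{eq:gr}. Convergence is local on $S$. So we
may suppose that $\Lambda$ is finite and that $X_\bullet$ comes from a finite
affine covering. Each $X_n$ is then quasi-compact and quasi-separated over $S$.
Hence
$$\bH^q:=R^q(f\pi)_*$$
commutes with filtered inductive limits of uniformly bounded below complexes.
Thus $\varinjlim_k\bH^q(P_kH)=\bH^q(H)$, and $P_kH=0$ for $k\ll0$. The spectral
sequence of a bounded below exhaustive filtration converges \cite[5.5.1]{we}.
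\end{proof}

\section{Integral coincidence of the weight filtrations}\label{sec:comp}

In this section we prove (\ref{theo:comp}). For a finite, possibly empty,
subset $\ula\subset\Lambda$, define a filtered complex on $X_\bullet$ by
$$A^q_\ula:=\bigoplus_{j\ge0}\tom^{q+1}_\ula/P_j,\qquad
P_kA^q_\ula:=\bigoplus_{j\ge0}(P_{k+2j+1}+P_j)/P_j.$$
The differential is $-\nabla+\theta\wedge$, where $\theta\wedge$ raises $j$ by
one. Put $A:=A_\emptyset$. By definition, $R\pi_*(A,P)$ is the $p$-adic
Steenbrink complex \cite[\S16]{nh}. It receives the log crystalline complex
through the morphism $\theta\wedge\colon\omega\to A$ into the summand $j=0$.
Let $B$ be the filtered \v{C}ech complex (1.0.1) of the $A_\ula$. The square
\eqref{eq:square} extends to a commutative diagram
\begin{equation*}
\begin{CD}
\tom\hu@>>>\omega@>{\theta\wedge}>>A\\
@VVV@VVV@VV{\rho}V\\
H@>>>\check C(\omega)@>{\theta\wedge}>>B.
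\end{CD}\tag{5.0.1}\label{eq:big}
\end{equation*}
Let $\varphi\colon H\to B$ be the lower composite. Both $\varphi$ and $\rho$
preserve $P$. We shall show that they induce isomorphisms on the $E_2$-terms
for $\bH^*$. This is local on $S$, so we make the finiteness assumptions of
the proof of (\ref{coro:ss}).

For $\unu\neq\emptyset$, put $h(\unu):=\bigoplus_q\bH^q(\Omega_\unu)$. Trivialize
the $\varpi_\umu$ by the order on $\Lambda$. For $(\ula,r)\ne(\emptyset,0)$,
\eqref{eq:res} gives
$$G^r_\ula:=\bigoplus_q\bH^q(\gr^P_r\tom_\ula)=\bigoplus_{\#\umu=r}h(\ula\cup\umu).$$

\begin{lemm}\label{lemm:exact}
The following sequences are exact$:$
\begin{align*}
&0\lo G^0_\ula\overset{\theta\wedge}{\lo}G^1_\ula
\overset{\theta\wedge}{\lo}G^2_\ula\lo\cdots&&(\ula\ne\emptyset),
\tag{5.1.1}\label{eq:row}\\
&0\lo G^r_\emptyset\lo\bigoplus_{\#\ula=1}G^r_\ula\overset{\delta}{\lo}
\bigoplus_{\#\ula=2}G^r_\ula\lo\cdots&&(r>0).\tag{5.1.2}\label{eq:col}
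\end{align*}
\end{lemm}

\begin{proof}
For a nonempty $\sigma\subset\Lambda$, consider the augmented \v{C}ech complex
$$0\lo h(\sigma)\lo\bigoplus_{\#\tau=1}h(\sigma\cup\tau)\lo
\bigoplus_{\#\tau=2}h(\sigma\cup\tau)\lo\cdots,$$
where $\tau$ runs through subsets of $\Lambda$. Choose $\lam\in\sigma$. Adding
$\lam$ to $\tau$ does not change $\sigma\cup\tau$. So, up to a shift, this complex
is the cone of an isomorphism from its part with $\lam\notin\tau$ to its part with
$\lam\in\tau$. It is therefore exact.

By \eqref{eq:nabla} and \eqref{eq:res}, $\theta\wedge$ is the \v{C}ech differential
in the index $\umu$. So $\sigma=\ula$ gives \eqref{eq:row}. Taking $\sigma=\umu$
and summing over $\#\umu=r$ gives \eqref{eq:col}.
\end{proof}

\begin{prop}\label{prop:e2}
The morphisms $E_1(H)\overset{\varphi}{\lo}E_1(B)
\overset{\rho}{\longleftarrow}E_1(A)$ are quasi-isomorphisms for $d_1$.
\end{prop}

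\begin{proof}
Each of $H$, $B$ and $A$ is a direct sum of pieces indexed by $(\ula,j)$. Write
its differential as $d'+d''$. Here $d'=\pm\nabla$ preserves each piece, and $d''$
consists of the terms $\delta$ and $\pm\theta\wedge$. In all three cases $d''$ sends
$P_k$ into $P_{k-1}$. Hence $E_1$, summed over all degrees, is a direct sum of
copies of the $G^r_\ula$, one for each triple $(\ula,j,r)$ in the following table.
The last column defines an integer $l\ge0$.
$$\begin{array}{c|c|c|c}
&\ula&(j,r)&l\\ \hline
H&\ula\ne\emptyset&j\ge0,\ r\ge0&r+j\\
B&\ula\ne\emptyset&0\le j<r&r-j-1\\
A&\ula=\emptyset&0\le j<r&r-j-1
\end{array}$$

The differential $d_1$ is the connecting morphism of
$0\to\gr_{k-1}\to P_k/P_{k-2}\to\gr_k\to0$. Compute it with the Godement
resolution, which is exact and additive, by lifting a cocycle within its piece
and applying $d'+d''$. This gives $d_1=d'_1+d''_1$ (cf.\ \cite[\S1]{f2}), where:

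\smallskip
(i) $d'_1$ is the connecting morphism of the piece. It fixes $(\ula,j)$ and
lowers $r$ by one.

(ii) $d''_1$ is induced by $d''$. Its part $\delta$ fixes $(j,r)$. Its part
$\pm\theta\wedge$ sends $(j,r)$ to $(j-1,r+1)$ for $H$, and to $(j+1,r+1)$ for $A$
and $B$.

\smallskip\noindent
Thus $d'_1$ lowers $l$ by one and $d''_1$ preserves $l$. The morphism $\varphi$
kills the summands with $j>0$ and sends $(0,r)$ to $(0,r+1)$ by $\theta\wedge$. The
morphism $\rho$ fixes $(j,r)$. So both preserve $l$.

The increasing filtration by $l$ is bounded below and exhaustive. It therefore
suffices to fix $l$ and use only the differential $d''_1$. Then $r$ determines
$j$, and our morphisms become morphisms of finite double complexes
$$\bigoplus_{\ula\ne\emptyset}\ \bigoplus_{0\le r\le l}G^r_\ula
\ \overset{\varphi}{\lo}\
\bigoplus_{\ula\ne\emptyset}\ \bigoplus_{r>l}G^r_\ula
\ \overset{\rho}{\longleftarrow}\ \bigoplus_{r>l}G^r_\emptyset.$$
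Here $\varphi$ is $\theta\wedge\colon G^l_\ula\to G^{l+1}_\ula$. Up to signs, the
cone of $\varphi$ has the exact rows \eqref{eq:row}, one for each $\ula$. The cone
of $\rho$ has the exact columns \eqref{eq:col}, one for each $r>l$. Both cones are
acyclic.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{theo:comp})}]
By (\ref{prop:e2}), $\varphi$ and $\rho$ induce isomorphisms of spectral sequences
from $E_2$ on. The three filtrations are bounded below and exhaustive, so the three
spectral sequences converge as in the proof of (\ref{coro:ss}). Hence
$$\bH^q(H)\lo\bH^q(B)\longleftarrow\bH^q(A)$$
are isomorphisms on all graded pieces. By induction on the filtration index, they
are isomorphisms of filtered sheaves.

By \eqref{eq:big}, they identify the isomorphism
$R^qf_{X/S*}(\epsilon^*E)\simeq\bH^q(H)$ of (\ref{theo:hirsch}) and
(\ref{theo:main}) with the morphism
$\theta\wedge\colon R^qf_{X/S*}(\epsilon^*E)\to\bH^q(A)$. So the latter is an
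isomorphism, and $P=P'$. The statement on cup products now follows from
(\ref{theo:main}) (4).
\end{proof}

\end{document}
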